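\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Group equations without unitary solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The covering criterion of Nitsche and Thom solves group equations with unitary constants by unitary operators. They proposed the content $[a,b],[b,c],[c,a]$ as a case in which solvability might hold although their criterion fails. We construct a system with this content and constants in $\SU(3)$ that has no unitary solution on any Hilbert space. Hence, for contents consisting of commutators of variables, the covering criterion is necessary and sufficient for unitary solvability. The obstruction also applies to every closed orientable $3$-manifold with a homologically non-trivial torus. Solvability in abstract overgroups remains open.
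\end{abstract}

\maketitle

\section{Introduction}

A system of equations over a group $G$ is a family $w_1,\dots,w_k\in\F_n\ast G$, where $\F_n$ is free on the variables $x_1,\dots,x_n$. Its \emph{content} \cite{KT} consists of the words $r_j=\varepsilon(w_j)$, where $\varepsilon\colon\F_n\ast G\to\F_n$ is the retraction that kills $G$. A basic problem is to determine the contents that guarantee a solution in some overgroup of $G$, whatever the constants are.

Let $P$ be the presentation complex of $\langle x_1,\dots,x_n\mid r_1,\dots,r_k\rangle$. Gerstenhaber and Rothaus \cite{GR} proved that a system over $\U(N)$ has a solution in $\U(N)$ if $H_2(P)=0$, and Pestov \cite{Pestov} carried this over to Connes-embeddable groups. After work of Klyachko and Thom \cite{KT} on single equations, Nitsche and Thom \cite{NT} showed that it is enough for some covering of $P$ to have trivial second homology. The recent preprints \cite{OAI1,OAI2} treat the case $H_2(P)=0$ over arbitrary groups, and by \cite[Remark 2.2]{NT} this extends the covering criterion to arbitrary groups as well. What is left is the question whether the condition on the content can be weakened.

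For unitary constants, the argument of Nitsche and Thom gives more than an abstract overgroup. A \emph{unitary solution} of a system over a subgroup of $\U(N)$ consists of a Hilbert space $\mathcal H\neq0$ and unitary operators $x_1,\dots,x_n$ on $\C^N\otimes\mathcal H$ that satisfy the equations when each constant $g$ acts as $g\otimes1$. We call a content \emph{unitarily solvable} if, for every $N$, every system over $\U(N)$ with this content has a unitary solution.

\begin{theorem}[Nitsche--Thom \cite{NT}]\label{thm:NT}
If some covering of $P$ has trivial second homology, then the content $r_1,\dots,r_k$ is unitarily solvable.
\end{theorem}

Indeed, let $\Omega$ be the vertex set of the covering. Then \cite[Lemmas 2.1 and 2.3]{NT} give a solution in $\U(N)^\Omega\rtimes\pi_1(P)$ with diagonally embedded constants, and this group acts unitarily on $\C^N\otimes\ell^2(\Omega)$.

Nitsche and Thom suspected that their condition is not optimal. As a test case they asked whether all systems with content $[a,b],[b,c],[c,a]$ can be solved over Connes-embeddable groups \cite[Question 3.1]{NT}. We show that the unitary form of this question has a negative answer. Our convention is $[a,b]=aba^{-1}b^{-1}$.

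\begin{theorem}\label{thm:torus}
There is a system of equations in three variables $a,b,c$, with content $[a,b],[b,c],[c,a]$ and constants in $\SU(3)$, that has no unitary solution.
\end{theorem}

This is a special case of our main result.

\begin{theorem}\label{thm:main}
Let $r_1,\dots,r_k\in\F_n$ have presentation complex $P$. Assume the following.
\begin{enumerate}
\item[(i)] There are $s_1,\dots,s_k\in\F_n$ such that $[r_1,s_1]\cdots[r_k,s_k]=1$ and such that $r_1,s_1,\dots,r_k,s_k$ generate $\F_n$.
\item[(ii)] Some map from the $2$-torus to $P$ is non-zero on second homology.
\end{enumerate}
Then there is a system with content $r_1,\dots,r_k$ and constants in $\SU(3)$ that has no unitary solution.
\end{theorem}

In Section~\ref{sec:applications} we deduce the converse of Theorem~\ref{thm:NT} for the standard presentations of right-angled Artin groups, and we apply Theorem~\ref{thm:main} to $3$-manifolds. The systems we obtain do not even have approximate solutions.

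The difficulty is that $\mathcal H$ is arbitrary, so that neither dimensions nor traces are available. The earlier examples of unsolvable systems, due to Gersten and to Nitsche and Thom \cite[Example 3.3 and Remark 3.2]{NT}, work by deriving a relation among the constants. Our obstruction is analytic, and it persists when the constants generate a free group. For the same reason it does \emph{not} settle \cite[Question 3.1]{NT} as stated, which allows arbitrary overgroups; see Example~\ref{ex:gap}. It shows that a positive answer cannot come from any construction that keeps the given unitary representation of the constants, as the constructions of Gerstenhaber--Rothaus and Nitsche--Thom do.

The idea of the proof is to perturb the system $r_1=g$, $r_2=\dots=r_k=1$, where $g$ is diagonal. The identity in (i) makes a perturbation of $g$ conjugate to $g$, so the eigenvalues cannot move. To first order, this forces the diagonal entries of a certain divergence to vanish, and we are free to prescribe this divergence. We choose it so that a maximum principle makes all variables diagonal. Two of the diagonal blocks then carry the torus from (ii) with different commutation phases, and the remaining equations cannot hold in both.

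\section{Proof of the main result}

We will repeatedly take limits in the following sense. Given Hilbert spaces $\mathcal K_l\neq0$, choose a faithful unital representation of the $C^*$-algebra $\prod_l B(\mathcal K_l)/\bigoplus_l B(\mathcal K_l)$. A bounded sequence of operators $T_l\in B(\mathcal K_l)$ then defines an operator of norm $\limsup_l\|T_l\|$, which we call its \emph{limit}. Limits respect sums, products, adjoints and positivity. In particular, a sequence of representations of a unital $C^*$-algebra has a limit representation. All representations are unital and non-zero. We write $\Ad_f(X)=fXf^{-1}$.

We begin with the source of the contradiction, which does not involve group equations. Given unitaries $a_1,b_1,a_2,b_2$, put $K_p=100^p$ for $p=1,2,3$, and
\begin{equation}\label{eq:fields}
z=a_2a_1^{*},\qquad y_p=b_2^{K_p}\big(b_1^{K_p}\big)^{*}.
\end{equation}
For $\mu>0$ define the self-adjoint elements
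\begin{equation}\label{eq:h}
\psi=\sum_{p=1}^3\big(y_p+y_p^*+y_p^2+(y_p^*)^2\big),\qquad
h_1=\re z,\qquad h_2=\im z+\mu\psi .
\end{equation}

\begin{lemma}\label{lem:two-tori}
Let $\zeta\in\U(1)$ have infinite order. There is $\mu>0$ such that no unitaries $a_1,b_1,a_2,b_2$ on a non-zero Hilbert space satisfy both of the following conditions.
\begin{enumerate}
\item $[a_1,b_1]=1$ and $[a_2,b_2]=\zeta$.
\item $h_1$ commutes with $a_1,b_1$, and $h_2$ commutes with $a_2,b_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that such unitaries exist for a sequence $\mu\to0$. The operator $h_1$ commutes with $z$ and $a_1$, hence with $a_2=za_1$. From $h_1^2+(h_2-\mu\psi)^2=1$ we get
\[
\mu(h_2\psi+\psi h_2)-\mu^2\psi^2=h_1^2+h_2^2-1,
\]
and the right side commutes with $a_2$. Put $\nu=\|h_2\|+\mu$, $T=h_2/\nu$ and $\kappa=\mu/\nu$. Then $\|T\|+\kappa=1$, the operator $T-\kappa\psi=(\im z)/\nu$ commutes with $z$, and
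\begin{equation}\label{eq:invariant}
T\quad\text{and}\quad Z:=T\psi+\psi T-\kappa\psi^2\quad\text{commute with }a_2 .
\end{equation}

Pass to a subsequence along which $\kappa$ converges and take limits, keeping the notation. Condition (1) and \eqref{eq:invariant} still hold, and $T-\kappa\psi$ still commutes with $z$. Moreover, $\re z$ commutes with $a_1,b_1,a_2$, and $\im z$ now commutes with $a_2,b_2$. If $\kappa=0$, then $\|T\|=1$. If $\kappa>0$, then $\nu\to0$ along the sequence, so that $\im z=0$ in the limit.

It follows that $z$ commutes with $a_2$, hence also with $a_1$. It also follows that $(\re z)^2=1-(\im z)^2$ commutes with all four unitaries. It therefore commutes with $\psi$, and so with $T$. Pass to an irreducible representation of the $C^*$-algebra generated by the four unitaries and $T$, choosing one with $T\neq0$ if $\kappa=0$. There $z^2+z^{-2}=4(\re z)^2-2$ is a scalar. Hence the spectrum of $z^2$ is contained in $\{\beta,\beta^{-1}\}$ for some $\beta\in\U(1)$. If $\kappa>0$, then $z^2=1$ and we take $\beta=1$.

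Put $\omega=\beta^2$ and $\xi=\zeta^2$, and let $\sigma$ be conjugation by $a_2^2=z^2a_1^2$. Then
\[
\sigma(b_2)=\xi b_2,\qquad \sigma(b_1^{-K})=z^2b_1^{-K}z^{-2}\quad(K\in\Z).
\]
The spectral projections of $z^2$ are fixed by $\sigma$. Cutting $b_1^{-K}$ by them on both sides, we write it as a sum of eigenvectors of $\sigma$ with eigenvalues in $\{1,\omega,\omega^{-1}\}$. Consequently, for $e\in\{\pm1,\pm2\}$, the unitary $y_p^e$ is a sum of eigenvectors with eigenvalues in $\Lambda(eK_p)$, where
\[
\Lambda(v)=\{\xi^v\omega^j: |j|\le2\}\qquad(v\in\Z).
\]
By \eqref{eq:invariant}, both $T$ and $Z$ are fixed by $\sigma$.

Suppose that $\kappa>0$, so that $\omega=1$. Since $\xi$ has infinite order, the component of $Z$ for the eigenvalue $\xi^{4K_3}\ne1$ is $-\kappa y_3^4$. This is non-zero, which contradicts $\sigma(Z)=Z$.

Suppose now that $\kappa=0$. Let $V=\{eK_p: |e|\le2,\ p=1,2,3\}$. We claim that there is an index $p$ such that, for both $v=K_p$ and $v=2K_p$, the set $\Lambda(v)$ is disjoint from all $\Lambda(v')$ with $v'\in V\setminus\{v\}$. Otherwise we obtain for each $p$ a relation
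\[
\xi^{m_p}=\omega^{j_p},\qquad m_p=\sum_{q=1}^3c_{pq}K_q,\qquad |j_p|\le4 .
\]
Here the integer vector $c_p=(c_{p1},c_{p2},c_{p3})$ has entries of absolute value at most $4$, at most two of them are non-zero, and $c_{pp}\neq0$. In particular $m_p\ne0$, and so $j_p\neq0$. As $\xi$ has infinite order, $j_qm_p=j_pm_q$ for all $p,q$. The entries of $j_qc_p-j_pc_q$ have absolute value at most $32$, so our choice of $K_1,K_2,K_3$ gives $j_qc_p=j_pc_q$. Thus $c_1,c_2,c_3$ have the same support. This support contains $1,2,3$ but has at most two elements, a contradiction. The claim follows.

We have
\[
Z=\sum_{q=1}^3\ \sum_{e\in\{\pm1,\pm2\}}\big(Ty_q^e+y_q^eT\big),
\]
and $Z$ lies in the eigenspace for $1\in\Lambda(0)$. For $p$ as in the claim, the independence of eigenspaces gives
\[
Ty_p+y_pT=0,\qquad Ty_p^2+y_p^2T=0 .
\]
By the first equation $T$ commutes with $y_p^2$, so the second one reads $2Ty_p^2=0$. Hence $T=0$, a contradiction.
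\end{proof}

Next we show that words with constants can imitate the elements $h_1$ and $h_2$. Let
\[
\mathcal A=M_3(\C)\ast_{\C}C^*(\F_n)
\]
be the full unital free product. Up to equivalence, its representations are the $n$-tuples of unitaries on spaces $\C^3\otimes\mathcal H$. We have $\mathcal A=M_3(\mathcal C)$, where $\mathcal C$ is the relative commutant of $M_3(\C)$. We write $X=\sum_{p,q}e_{pq}X_{pq}$, with matrix units $e_{pq}$ and entries $X_{pq}\in\mathcal C$.

Every element of $\F_n\ast\SU(3)$ defines a unitary in $\mathcal A$. Let $\mathcal N$ be the norm closure of the group of unitaries defined by words with trivial content, and put
\[
\mathfrak n=\{X\in\mathcal A: X^*=-X\text{ and }e^{tX}\in\mathcal N\text{ for all }t\in\mathbb R\}.
\]
The Trotter formulas for $e^{X+Y}$ and $e^{XY-YX}$ show that $\mathfrak n$ is a real Lie algebra. It contains $\mathfrak{su}(3)$ and is invariant under $\Ad_f$ for all $f\in\F_n$. The next lemma is an instance of the standard coordinatization of Lie algebras graded by a root system, compare \cite{BM}.

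\begin{lemma}\label{lem:words}
Let $h,h'$ be self-adjoint elements of the unital $*$-subalgebra of $\mathcal C$ generated by $\{f_{22}f_{11}^*: f\in\F_n\}$. Then $i\diag(h,h',-h-h')\in\mathfrak n$.
\end{lemma}

\begin{proof}
In this proof, brackets denote Lie brackets. The complex Lie algebra $\mathfrak l=\mathfrak n+i\mathfrak n$ is closed under adjoints and contains $\mathfrak{sl}_3(\C)$, and its skew-adjoint part is $\mathfrak n$. For distinct $p,q,m$ and $u,u'\in\mathcal C$ we have
\begin{equation}\label{eq:bracket}
[e_{pq}u,e_{qm}u']=e_{pm}uu'.
\end{equation}
Taking $u=1$ or $u'=1$ shows that the space $\mathcal S=\{u\in\mathcal C: e_{pq}u\in\mathfrak l\}$ is the same for all $p\neq q$. It is therefore closed under adjoints, and by \eqref{eq:bracket} it is a unital algebra.

Decomposing under the adjoint action of the diagonal matrices in $\mathfrak{sl}_3(\C)$, we see that every off-diagonal entry of an element of $\mathfrak l$ lies in $\mathcal S$. The $(2,1)$-entry of $\Ad_f(e_{21})\in\mathfrak l$ is $f_{22}f_{11}^*$. Hence $h,h'\in\mathcal S$, and
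\[
\diag(h,h',-h-h')=[e_{13}h,e_{31}]+[e_{23}h',e_{32}]\in\mathfrak l .\qedhere
\]
\end{proof}

Fix $\lambda\in\U(1)$ of infinite order and put
\[
g=\diag(\lambda_1,\lambda_2,\lambda_3)=\diag(1,\lambda,\lambda^{-1})\in\SU(3).
\]
By a \emph{divergence} we mean a finite sum $\sum_f(1-\Ad_f)X_f$ with $f\in\F_n$ and $X_f\in\mathfrak n$. The following lemma rests on the familiar formula for the derivative of a product of commutators, see for example \cite{Goldman}.

\begin{lemma}\label{lem:variation}
Assume that $r_1,\dots,r_k$ satisfy condition \textup{(i)} of Theorem~\ref{thm:main}, and that every system over $\SU(3)$ with this content has a unitary solution. Then for every divergence $D$ there is a representation of $\mathcal A$ in which
\[
r_1=g,\qquad r_2=\dots=r_k=1,\qquad D_{11}=D_{22}=D_{33}=0 .
\]
\end{lemma}

\begin{proof}
We have the identities
\begin{align*}
1-\Ad_{ff'}&=(1-\Ad_f)\Ad_{f'}+(1-\Ad_{f'}),\\
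1-\Ad_{f^{-1}}&=-(1-\Ad_f)\Ad_{f^{-1}} .
\end{align*}
Since the $r_j$ and $s_j$ generate $\F_n$, we can therefore write
\[
D=D'+\sum_{j=1}^k(1-\Ad_{r_j})X_j',\qquad D'=\sum_{j=1}^k(1-\Ad_{s_j})X_j,
\]
with $X_j,X_j'\in\mathfrak n$. Put $g_1=g$ and $g_j=1$ for $j\geq2$. In a representation with $r_j=g_j$ for all $j$, the elements $D$ and $D'$ have the same diagonal entries. So it suffices to treat $D'$.

For $0<t<1$ choose words $n_j\in\F_n\ast\SU(3)$ with trivial content and $\|n_j-e^{tX_j}\|\le t^2$ in $\mathcal A$. The system of equations $r_j=n_jg_j$ has content $r_1,\dots,r_k$, so it holds in some representation $\pi_t$. We compute in $\pi_t$. All error terms are in operator norm, with constants independent of $t$. We have
\[
r_j=(1+tX_j)g_j+O(t^2).
\]
Hence the product $C=[r_2,s_2]\cdots[r_k,s_k]$ satisfies
\[
C=1+t\sum_{j=2}^k(1-\Ad_{s_j})X_j+O(t^2).
\]
The identity in (i) says that $s_1r_1s_1^{-1}=Cr_1$. Substituting for $r_1$ gives
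\begin{equation}\label{eq:conjugate}
s_1gs_1^{-1}=g+tD'g+O(t^2).
\end{equation}

Let $\chi$ be the characteristic polynomial of $g\in M_3(\C)$. It annihilates the left side of \eqref{eq:conjugate}. Applying it to the right side and taking the $(m,m)$-entry, we obtain
\[
0=t\,\chi'(\lambda_m)\lambda_m D'_{mm}+O(t^2).
\]
The eigenvalues of $g$ are distinct, so $\|\pi_t(D'_{mm})\|=O(t)$. A limit of the $\pi_t$ along a sequence $t\to0$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (ii) provides $a,b\in\F_n$ and an expression of $[a,b]$ as a product of conjugates of the $r_j^{\pm1}$ in which some relator has total exponent $d\neq0$. Condition (i) is invariant under cyclic permutations of the indices, so we may assume that this relator is $r_1$. Put $\zeta=\lambda^d$ and choose $\mu$ as in Lemma~\ref{lem:two-tori}.

Define elements of $\mathcal C$ by
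\[
z=a_{22}a_{11}^*,\qquad y_p=(b^{K_p})_{22}\big((b^{K_p})_{11}\big)^*,
\]
and define $h_1,h_2\in\mathcal C$ from them by \eqref{eq:h}. Put
\[
Y=\diag(1,-1,0),\qquad H=\diag(h_1,h_2,-h_1-h_2).
\]
By Lemma~\ref{lem:words}, both $iY$ and $iH$ lie in $\mathfrak n$. Consider the two Laplacians
\[
\Delta_0=\sum_{l=1}^n\big(2-\Ad_{x_l}-\Ad_{x_l}^{-1}\big),\qquad
\Delta=4-\Ad_a-\Ad_a^{-1}-\Ad_b-\Ad_b^{-1}.
\]
For every $\delta>0$, the element $i(\Delta_0Y+\delta\,\Delta H)$ is a divergence.

Suppose that the theorem is false. Then Lemma~\ref{lem:variation} gives a representation $\rho_\delta$ in which $r_1=g$, $r_2=\dots=r_k=1$, and
\begin{equation}\label{eq:balance}
(\Delta_0Y)_{mm}=-\delta\,(\Delta H)_{mm}\qquad(m=1,2).
\end{equation}
For any unitary $f\in\mathcal A$, the relation $ff^*=1$ yields
\begin{equation}\label{eq:maximum}
\begin{aligned}
(Y-\Ad_fY)_{11}&=2f_{12}f_{12}^*+f_{13}f_{13}^*\geq0,\\
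(Y-\Ad_fY)_{22}&=-2f_{21}f_{21}^*-f_{23}f_{23}^*\leq0 .
\end{aligned}
\end{equation}
We draw two conclusions from \eqref{eq:balance} and \eqref{eq:maximum}. First, in $\rho_\delta$ we have
\begin{equation}\label{eq:subharmonic}
(\Delta H)_{11}\leq0\leq(\Delta H)_{22}.
\end{equation}
Second, for $f=x_l^{\pm1}$ the entries $f_{12},f_{13},f_{21},f_{23}$ have norm $O(\sqrt\delta)$ in $\rho_\delta$. So do $f_{31}$ and $f_{32}$, being the adjoints of $(f^{-1})_{13}$ and $(f^{-1})_{23}$.

Let $\rho$ be a limit of the $\rho_\delta$ along a sequence $\delta\to0$, acting on $\C^3\otimes\mathcal H$. In $\rho$ the inequalities \eqref{eq:subharmonic} persist, and every $f\in\F_n$ is a diagonal matrix $\diag(f_1,f_2,f_3)$. Each map $f\mapsto f_m$ is a unitary representation of $\F_n$ on $\mathcal H$. It sends $r_1$ to the scalar $\lambda_m$ and the other relators to $1$. Our choice of $a,b$ therefore gives
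\[
[a_1,b_1]=1,\qquad[a_2,b_2]=\lambda^d=\zeta .
\]
Moreover, $z$ and $y_p$ act by the operators in \eqref{eq:fields}.

Fix $m\in\{1,2\}$. Since $[a_m,b_m]$ is a scalar, $\Ad_{a_m}$ and $\Ad_{b_m}$ define an action $\alpha$ of $\Z^2$ on $B(\mathcal H)$. Apply $\alpha_\gamma$ to \eqref{eq:subharmonic}. For each $\eta\in\mathcal H$ we find that the bounded function
\[
\Z^2\to\mathbb R,\qquad\gamma\mapsto\langle\alpha_\gamma(h_m)\eta,\eta\rangle
\]
is subharmonic if $m=1$ and superharmonic if $m=2$. The simple random walk on $\Z^2$ is recurrent, so such a function is constant, see \cite[Chapter I]{Woess}. Thus $h_m$ commutes with $a_m$ and $b_m$ for $m=1,2$. This contradicts Lemma~\ref{lem:two-tori}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Put $r_1=[a,b]$, $r_2=[b,c]$, $r_3=[c,a]$, and
\[
s_1=bcb^{-1}=r_2c,\qquad s_2=cac^{-1}=r_3a,\qquad s_3=aba^{-1}=r_1b .
\]
These six elements generate $\F_3$, and $[r_1,s_1][r_2,s_2][r_3,s_3]=1$ is the Hall--Witt identity. This verifies (i). The closed $2$-cell of $r_1$ is a torus as in (ii).
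\end{proof}

\section{Applications and open questions}\label{sec:applications}

For contents made of commutators of variables, we obtain the converse of Theorem~\ref{thm:NT}.

\begin{corollary}\label{cor:graph}
Let $L$ be a finite simple graph with vertices $x_1,\dots,x_n$. Consider the content with one word $[x_p,x_q]$ for each edge of $L$. The following are equivalent.
\begin{enumerate}
\item The content is unitarily solvable.
\item Every system over $\SU(3)$ with this content has a unitary solution.
\item The graph $L$ has no triangle.
\item The presentation complex has a covering with trivial second homology.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2). If $L$ has a triangle, use the equations of Theorem~\ref{thm:torus} for its three edges, inverted where necessary, and equations without constants for the other edges. This system has no unitary solution, so (2) implies (3). If $L$ has no triangle, the presentation complex is the Salvetti complex of the right-angled Artin group of $L$, which is aspherical \cite{CD}. So (3) implies (4), using the universal covering. Finally, (4) implies (1) by Theorem~\ref{thm:NT}.
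\end{proof}

Condition (i) of Theorem~\ref{thm:main} holds for all Heegaard diagrams.

\begin{corollary}\label{cor:manifold}
Let $M$ be a closed connected orientable $3$-manifold that admits a map from the $2$-torus which is non-zero on second homology. Then the relators of a Heegaard presentation of $\pi_1(M)$ do not form a unitarily solvable content.
\end{corollary}

\begin{proof}
Let $M=W\cup_\Sigma W'$ be the Heegaard splitting, of genus $n$. Choose standard generators $\alpha_j,\beta_j$ of $\pi_1(\Sigma)$, with $\prod_j[\alpha_j,\beta_j]=1$, such that the $\alpha_j$ are freely homotopic to the boundaries of the given meridian discs of $W'$. Let $r_j,s_j$ be their images under the surjection $\pi_1(\Sigma)\to\pi_1(W)=\F_n$. Then (i) holds. The $r_j$ are the given relators up to conjugation and inversion, and these operations do not affect unitary solvability. Up to homotopy, $M$ arises from the presentation complex by attaching a $3$-cell, so (ii) follows by cellular approximation.
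\end{proof}

This covers all orientable torus bundles over the circle and all products $\Sigma\times S^1$ with $\Sigma$ a closed orientable surface of positive genus. In contrast, Heegaard presentations of rational homology spheres are unitarily solvable by \cite{GR}.

The failure of solvability is uniform in the Hilbert space.

\begin{corollary}\label{cor:uniform}
Let $w_1,\dots,w_k$ be a system as in Theorem~\ref{thm:main}. There is $\delta>0$ such that
\[
\max_j\|w_j(x_1,\dots,x_n)-1\|\geq\delta
\]
for all unitaries $x_1,\dots,x_n$ on $\C^3\otimes\mathcal H$ and all $\mathcal H\neq0$. For finite-dimensional $\mathcal H$, the same holds in the normalized Hilbert--Schmidt norm. Moreover, the constants in Theorem~\ref{thm:main} can be taken from any dense subgroup of $\SU(3)$.
\end{corollary}

\begin{proof}
If the operator norm errors tended to zero along a sequence, the limit would be a unitary solution. If the Hilbert--Schmidt errors tended to zero, we would get a solution in a tracial ultraproduct of matrix algebras. This is a $C^*$-algebra containing $M_3(\C)$ unitally, so again there would be a unitary solution. The last assertion holds because a sufficiently small change of the constants moves each $w_j(x_1,\dots,x_n)$ by less than $\delta$.
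\end{proof}

The next two examples explain the role of the constant $g$ and the limits of our result.

\begin{example}\label{ex:flat}
Let $u,v\in\F(a,b)\ast\U(N)$ have contents $a,b$. Then the system
\[
[a,b]=1,\qquad cac^{-1}=u,\qquad cbc^{-1}=v
\]
always has a unitary solution, although its content is that of Theorem~\ref{thm:torus} up to inversion. Indeed, by \cite{GR} there is $a_0\in\U(N)$ with $u(a_0,1)=v(a_0,1)$. Call this common value $q$. Let $S_1,S_2$ be the two shifts on $\ell^2(\Z^2)$, and put $a=a_0\otimes S_1$ and $b=1\otimes S_2$. Then $u=q\otimes S_1$ and $v=q\otimes S_2$. By Fell's absorption principle, each of the commuting pairs $(a,b)$ and $(u,v)$ defines $N$ copies of the regular representation of $\Z^2$. Take $c$ to be a unitary intertwiner.
\end{example}

\begin{example}\label{ex:gap}
With $g\in\SU(3)$ as in the previous section, consider instead the systems
\begin{equation}\label{eq:mapping-torus}
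[a,b]=g,\qquad cac^{-1}=u,\qquad cbc^{-1}=v,
\end{equation}
where $u,v\in\F(a,b)\ast\SU(3)$ have contents $a,b$. One of these already has no unitary solution. To see this, form $\mathcal A$ and $\mathfrak n$ for the free group $\F(a,b)$. For $X,X'\in\mathfrak n$, choose $u$ and $v$ within $t^2$ of $e^{tX}a$ and $e^{-tX'}b$. In a solution of \eqref{eq:mapping-torus},
\[
cgc^{-1}=[u,v]=g+t\big((1-\Ad_{gb})X+(\Ad_g-\Ad_a)X'\big)g+O(t^2).
\]
The large bracket has the same diagonal entries as $(1-\Ad_b)X+(1-\Ad_a)X'$, and every divergence has this form. Using this in place of \eqref{eq:conjugate}, the rest of the proof applies with $k=1$, $r_1=[a,b]$ and $d=1$.

By the argument of Corollary~\ref{cor:uniform}, we may perturb the constants independently without creating a unitary solution. We can thus assume that they form a basis of a free subgroup $G<\SU(3)$. Then \eqref{eq:mapping-torus} does have a solution in an abstract overgroup of $G$. The group $G\ast_{g=[a,b]}\F(a,b)$ is free, and its subgroups $\langle a,b\rangle$ and $\langle u,v\rangle$ are free of rank two because they map onto $\Z^2$. An HNN extension provides $c$.
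\end{example}

Thus \cite[Question 3.1]{NT} remains open for abstract overgroups. On the unitary side, our proof uses the torus twice, for recurrence and for the eigenvectors in Lemma~\ref{lem:two-tori}. We do not know whether a surface of higher genus can replace it.

\begin{question}
Is a Heegaard presentation of a closed orientable $3$-manifold unitarily solvable only if the manifold is a rational homology sphere?
\end{question}

\begin{question}
Does the presentation complex of every unitarily solvable content have a covering with trivial second homology?
\end{question}

\end{document}
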